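\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\hh}{\mathfrak h}
\newcommand{\qq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{When must the Big Rip survive quantization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Certain wave packets of a purely phantom quantum universe are known to end in a Big Rip. We prove a singularity theorem for the Wheeler-DeWitt equation that covers general states, all self-adjoint extensions, curvature, anisotropy, and fully back-reacting quantum matter obeying the weak energy condition. If a phantom fluid with $w<-1$ is the clock, the Big Rip is at least as probable as positivity of the phantom energy. If a fluid with $w<w_c\le(1+w)/2$ is the clock, the Big Rip is certain in every state. For fluid matter, reflecting boundary conditions remove it when $w_c>(1+w)/2$, so the threshold is exact. When all energies are nonnegative, the mean cosmic time spent above any scale factor is at most four times the classical time to the Big Rip, and the constant is optimal.
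\end{abstract}

\maketitle

\section{Introduction}

A fluid with pressure $P=w\rho$ and $w<-1$ drives the scale factor to infinity in a finite cosmic time \cite{Caldwell}. Whether quantum gravity removes this Big Rip has received conflicting answers, which are reviewed in \cite{Review}. Avoidance has been inferred from semiclassical back-reaction \cite{Nojiri}, from loop quantum cosmology \cite{Sami}, from the spreading of Wheeler-DeWitt wave packets \cite{Dabrowski}, and from the decay of the wave function near the singularity \cite{Kiefer}.

Barboza and Lemos \cite{BL} found evidence for survival. They quantized a flat universe containing only a phantom fluid, used the fluid as a clock, and constructed wave packets whose mean scale factor diverges at a finite cosmic time. Haro \cite{Haro} reached a similar conclusion for a packet in a soluble phantom scalar model, and exact solutions with an ordering term were studied in \cite{Ordering}. These results concern special states of soluble models. They leave room for other states, other boundary conditions or additional matter to remove the singularity. The effect of additional matter and the fate of the Bohmian trajectories were posed as open problems in \cite{BL}.

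The choice of clock also matters. Gotay and Demaret \cite{GD} conjectured that unitary evolution retains a singularity which the clock reaches only at an infinite reading, and removes one which it reaches at a finite reading. The general validity of this has been disputed \cite{Dispute}. Gielen and Men\'endez-Pidal \cite{Gielen} confirmed it in a model with a scalar field and a cosmological constant, and found that a slow clock forces a recollapse at large volume.

Here we settle the two problems of \cite{BL} and determine the dependence on the fluid clock. We do not solve the Wheeler-DeWitt equation. We use an energy condition to bound the time that the universe can spend at a given size. The matter may have unbounded, noncommuting interactions, and no Born-Oppenheimer or WKB approximation is made. We know of no earlier result on the quantum Big Rip of this generality.

The method combines two classical ideas. One is the monotone functional of Sonin \cite{Szego}, relatives of which were used for operator-valued equations by Kato \cite{Kato59}. The other is Kato's theory of smooth operators \cite{Kato66}, which Lavine \cite{Lavine} applied to monotone potentials and for which Simon \cite{Simon} found optimal constants in the free case. We join them by a duality argument that never refers to the boundary condition.

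Section II describes the classical model and Section III its quantization. Section IV bounds the lifetime of the universe. Section V establishes the Big Rip for general states, and Section VI shows how slow clocks remove it. Section VII contains the conclusions.

\section{The Classical Model}

We set $16\pi G=c=\hbar=1$ and take unit comoving volume. In Schutz's formalism \cite{Schutz,Alvarenga}, a fluid with equation-of-state parameter $w_c$ supplies a canonical pair $(T,p_T)$, and the Hamiltonian constraint is
\begin{equation}\label{constraint}
-\frac{p_a^2}{24a}+\frac{p_T}{a^{3w_c}}+\frac{E_0}{a^{3w}}+a^3\rho(a)=0,\qquad w<-1 .
\end{equation}
The density $\rho$ includes all other matter, as well as shear and spatial curvature. We consider two cases:
\begin{itemize}
\item the \emph{phantom clock}, with $w_c=w$ and $E_0=0$, which for $\rho=0$ is the model of \cite{BL};
\item \emph{another clock}, with $w<w_c<1$ and a fixed phantom constant $E_0>0$.
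\end{itemize}
The values $w_c=-1$, $0$ and $1/3$ give unimodular, cosmic and conformal time. We orient $\tau=\pm T$ so that cosmic time obeys $dt=N\,d\tau$, with $N=a^{3w_c}$.

The canonical transformation of \cite{BL},
\begin{equation}
x=\frac{2\sqrt{12}}{3(1-w)}\,a^{3(1-w)/2},\qquad p=\frac{a^{(3w-1)/2}}{\sqrt{12}}\,p_a ,
\end{equation}
turns (\ref{constraint}) into
\begin{equation}\label{classical}
p_T=\frac1m\Big[\frac{p^2}{2}-E_0-a^{3(1+w)}\rho\Big],\qquad
m=a^{3(w-w_c)}\propto x^{-\beta},\qquad \beta=\frac{2(w_c-w)}{1-w}\in[0,2).
\end{equation}
If $p_T$ has the value $\lambda$, the phantom density is $E\,a^{-3(1+w)}$. Here $E=E(\lambda)$ equals $\lambda$ for the phantom clock and $E_0$ for another clock. Put
\begin{equation}
\Lambda=\{\lambda:E(\lambda)>0\},\qquad k=\sqrt{2E}.
\end{equation}
Thus $\Lambda=(0,\infty)$ for the phantom clock and $\Lambda=\mathbb R$ otherwise.

When the phantom fluid dominates, $d\tau=m\,dx/k$ and $dt=a^{3w}dx/k$. A purely phantom universe of size $a_0$, corresponding to $x_0$, therefore reaches the Big Rip after the time
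\begin{equation}\label{tcl}
t_{\rm cl}(a_0)=\frac1k\int_{x_0}^\infty a^{3w}\,dx=\sqrt{\frac{24}{E}}\;\frac{a_0^{3(1+w)/2}}{3|1+w|}.
\end{equation}
The clock is called \emph{fast} if it reads infinity at that moment, and \emph{slow} otherwise. It is fast exactly when
\begin{equation}\label{fast}
\int^\infty m\,dx=\infty\iff\beta\le1\iff w_c\le\frac{1+w}{2}.
\end{equation}

\section{Quantization with general matter and ordering}

Let $\hh$ be the separable Hilbert space of all degrees of freedom other than $a$ and $T$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We assume throughout that
\begin{equation}\label{matter}
\rho(a)=\rho_+(a)-\sum_{j=1}^n c_j\,a^{-3(1+w_j)},\qquad c_j\ge0,\quad -1\le w_j<1 .
\end{equation}
The $\rho_+(a)$ are closed quadratic forms on a common dense domain $\qq\subset\hh$. They are twice continuously differentiable in $a$ in the norm of bounded forms on $\qq$, and satisfy
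\begin{equation}\label{WEC}
\rho_+\ge0,\qquad \frac{d\rho_+}{da}\le0 .
\end{equation}
Since $a\,d\rho/da=-3(\rho+P)$, this is the weak energy condition. The numerical terms in (\ref{matter}) allow for positive curvature, a negative cosmological constant and Casimir energy.

Any finite sum $\rho_+=\sum_i a^{-3(1+w_i)}h_i$ qualifies if $w_i\ge-1$ and the $h_i$ are nonnegative closed forms with a dense common domain. The $h_i$ need not commute. This covers interacting scalar fields with potentials bounded below, and gauge fields, on any finite spatial lattice. It also covers the diagonal Bianchi I and IX models, whose shear energy is nonnegative and whose curvature potential is bounded below. We speak of a \emph{fluid model} if $\hh=\mathbb C$ and $\rho$ is a finite sum of barotropic terms with $-1\le w_i\le1$.

By an ordering of the kinetic term we mean a real, formally symmetric operator with the principal part and the homogeneity of $-a^{3w_c-1}\partial_a^2/24$, the measure being a power of $a$ times $da$. Multiplying the wave function by a power of $a$ converts the measure into $m\,dx$. Symmetry then excludes a first-order term in $x$, and homogeneity fixes the term of order zero up to a constant. The Wheeler-DeWitt equation thus becomes $i\partial_\tau\Psi=H\Psi$ in ${\cal H}=L^2((0,\infty),m\,dx;\hh)$, where
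\begin{equation}\label{H}
H=\frac1m\Big[-\frac12\frac{\partial^2}{\partial x^2}+V(x)-W(x)-E_0\Big],
\end{equation}
\begin{equation}
V=\frac{\nu^2-1/4}{2x^2}+\sum_jc_j\,a^{3(w-w_j)},\qquad W=a^{3(1+w)}\rho_+(a).
\end{equation}
The real number $\nu^2$ labels the ordering, and we put $\nu_+=\sqrt{\max(\nu^2,0)}$. The three quantizations in \cite{BL} have $\nu=1/[3(1-w)]$, general $\nu$, and $\nu=1/2$. The Laplace-Beltrami ordering has $\nu=(1-\beta/2)/2$. By (\ref{WEC}),
\begin{equation}\label{monotone}
W\ge0\quad\text{and}\quad x^{\mu}W(x)\ \text{is nonincreasing},\qquad \mu=\frac{2|1+w|}{1-w}>0 .
\end{equation}

We first define $H$ on the space $\cal D$ of functions $\varphi\in H^2(\hh)\cap H^1(\qq)$ with compact support in $(0,\infty)$ and $W\varphi\in L^2(\hh)$. It is symmetric there. The space $\cal D$ is dense, since it contains $b(x)(1+W(x))^{-1}\xi$ for all $b\in C_c^\infty$ and $\xi\in\hh$. From now on $H$ denotes \emph{any} self-adjoint extension. Extensions exist, by von Neumann's theorem, whenever the matter is invariant under complex conjugation. They may mix the matter states in any way at $a=0$, and need not be bounded below.

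We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\cal H$. The spectral projections of $H$ are denoted by $P(\cdot)$, and $\sigma_\Psi=\|P(\cdot)\Psi\|^2$. The mean cosmic time that a normalized state spends above the size $a_0$ is
\begin{equation}\label{lifetime}
{\cal T}(a_0)=\int_{-\infty}^{\infty}\langle\Psi(\tau),N\one_{a>a_0}\Psi(\tau)\rangle\,d\tau
=\int_{x_0}^\infty a^{3w}D_\Psi(x)\,dx,
\end{equation}
where
\begin{equation}
D_\Psi(x)=\int_{-\infty}^\infty|\Psi(x,\tau)|^2\,d\tau .
\end{equation}
By Tonelli's theorem, ${\cal T}(a_0)$ is the expected cosmic time above $a_0$ in every theory of measurable random histories $a(\tau)$ that obeys the Born rule at each $\tau$. It does not depend on which such theory is adopted.

\section{The lifetime of the quantum universe}

In this section the clock is fast. Fix a compact interval $I\subset\Lambda$ and a number $\delta$, possibly negative, with
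\begin{equation}\label{delta}
\delta<\tfrac12-\nu_+,\qquad \delta\le\mu/4 .
\end{equation}
For $\lambda\in I$, the function $Y=E_0+\lambda m-V$ equals $E$ plus a finite sum of negative powers of $x$. Let $-U_\lambda$ be the sum of those powers that have negative coefficients. Then $U=U_\lambda$ is nonnegative, is nonincreasing and vanishes at infinity. Moreover,
\begin{equation}
W+Y=E-U+\widetilde W,\qquad \widetilde W\ge0,\quad \widetilde W'\le0 ,
\end{equation}
where a prime means $d/dx$. Note that $U=0$ if all $c_j$ vanish, $\nu^2\le1/4$ and $\lambda\ge0$.

\subsection{Energy estimates}

Let $J=[x_-,x_+]\subset(0,\infty)$, and let $f$ be a smooth $\hh$-valued function supported in the interior of $J$. We need a solution of
\begin{equation}\label{chi}
\chi''+K\chi=f,\qquad K=2(W+Y),\qquad \chi=0\ \text{ for }x\le x_- .
\end{equation}
This is an abstract wave equation with $x$ as time, and Galerkin's method applies \cite{Lions}. Let $\chi_n$ solve its projection onto an increasing sequence of finite-dimensional subspaces whose union is dense in $\qq$. Writing $K[\xi]=K(\xi,\xi)$, we have
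\begin{align}
\big(|\chi_n'|^2+K[\chi_n]\big)'&=2\,{\rm Re}(\chi_n',f)+K'[\chi_n],\label{energy}\\
\big(|\chi_n''|^2+K[\chi_n']+2\,{\rm Re}\,K'(\chi_n',\chi_n)\big)'&=2\,{\rm Re}(\chi_n'',f')+3K'[\chi_n']+2\,{\rm Re}\,K''(\chi_n',\chi_n).
\end{align}
On compact intervals, Gronwall's inequality bounds first $\chi_n$ in $\qq$ and $\chi_n'$ in $\hh$, and then $\chi_n'$ in $\qq$ and $\chi_n''$ in $\hh$. A weak limit is a solution $\chi\in H^2_{\rm loc}(\hh)\cap H^1_{\rm loc}(\qq)$. The equation gives $W\chi\in L^2_{\rm loc}(\hh)$, and this regularity justifies the differentiations below. We estimate $\chi$ in three regions.

\emph{Large $x$.} Where $U<E$, define
\begin{equation}\label{Sonin}
S^2=\frac{E}{E-U}\Big(|\chi'|^2+2\widetilde W[\chi]\Big)+k^2|\chi|^2\ \ge\ |\chi'|^2+k^2|\chi|^2 .
\end{equation}
Both $E/(E-U)$ and $\widetilde W$ are nonincreasing. The terms in ${\rm Re}(\chi',\chi)$ cancel by (\ref{chi}), so that
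\begin{equation}\label{large}
(S^2)'\le\frac{2E}{E-U}\,{\rm Re}(\chi',f),\qquad\text{whence}\qquad S'\le\Big(\frac{E}{E-U}\Big)^{1/2}|f| .
\end{equation}

\emph{Intermediate $x$.} On any compact interval, ${\cal E}=|\chi'|^2+|\chi|^2+2W[\chi]$ satisfies
\begin{equation}\label{middle}
{\cal E}'\le C{\cal E}+2{\cal E}^{1/2}|f| ,
\end{equation}
because $W'\le0$ and $Y$ is bounded there.

\emph{Small $x$.} Put $v=x^{-\delta}\chi$ and $\zeta=x^{2\delta}v'$. Equation (\ref{chi}) becomes
\begin{equation}
x^{2\delta}\zeta'+Qv=x^{3\delta}f,\qquad Q=2x^{4\delta}W+x^{4\delta}\Big(2Y+\frac{\delta(\delta-1)}{x^2}\Big).
\end{equation}
The first term of $Q$ is nonnegative and nonincreasing, by (\ref{monotone}) and (\ref{delta}). The second is $[(\frac12-\delta)^2-\nu^2]\,x^{4\delta-2}$ plus finitely many higher powers of $x$. By (\ref{delta}) the coefficient is positive and the exponent negative. Hence the second term is positive and decreasing on an interval $(0,x_1]$, which can be chosen uniformly for $\lambda\in I$. On this interval ${\cal E}_0=|\zeta|^2+Q[v]$ obeys
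\begin{equation}\label{small}
{\cal E}_0'=2x^\delta\,{\rm Re}(\zeta,f)+Q'[v]\le2x^\delta{\cal E}_0^{1/2}|f| .
\end{equation}

Choose $R>x_1$ with $U_\lambda(R)\le E/2$ for all $\lambda\in I$. The energies ${\cal E}_0$ and $\cal E$ are comparable at $x_1$, and so are $\cal E$ and $S^2$ at $R$. Combining (\ref{small}), (\ref{middle}) and (\ref{large}) gives
\begin{equation}\label{tail}
|\chi'|^2+k^2|\chi|^2\le\Big(\int g\,|f|\,dx\Big)^2\qquad(x\ge R),
\end{equation}
where
\begin{equation}\label{g1}
g(x)=C_I\min(1,x)^\delta
\end{equation}
and $C_I$ does not depend on $J$. If $J\subset(x_0,\infty)$ and $U_\lambda(x_0)\le\eta E$ with $0\le\eta<1$, then (\ref{large}) alone gives (\ref{tail}) with
\begin{equation}\label{g2}
g=(1-\eta)^{-1/2}.
\end{equation}
In either case, (\ref{middle}) and (\ref{large}) also show that $|\chi|+|\chi'|\le C_{I,J}\int g|f|\,dx$ for all $x$.

\subsection{The resolvent}

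Let $0<\epsilon<1$, and put
\begin{equation}
z=\lambda+i\epsilon,\qquad\kappa=\epsilon/k,\qquad M(x)=\int_{x_-}^xm(y)\,dy,\qquad\theta=e^{-\kappa M}.
\end{equation}
Since the clock is fast, $M\to\infty$ and $\int_{x_-}^\infty m\theta^2dx=1/(2\kappa)$. If $\Theta$ is smooth and vanishes for large arguments, then $\Theta(M)\chi\in\cal D$ and
\begin{equation}
(H-\lambda)\,\Theta(M)\chi=-\frac{\Theta f}{2m}-\dot\Theta\chi'-\frac12\Big(\frac{m'}{m}\dot\Theta+m\ddot\Theta\Big)\chi ,
\end{equation}
where a dot means $d/dM$. The functions $\chi$, $\chi'$, $m$ and $m'/m$ are bounded on $[x_-,\infty)$, and $m\,dx=dM$. Letting $\Theta\to e^{-\kappa M}$ in $H^2(0,\infty)$, we find that $\theta\chi$ lies in the domain of every self-adjoint extension, with
\begin{equation}\label{test}
(H-\lambda)\theta\chi=-\frac{\theta f}{2m}+\kappa\theta\chi'+\frac\kappa2\Big(\frac{m'}{m}-\kappa m\Big)\theta\chi .
\end{equation}

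Now let $u$ be any vector in the domain of $H$. The identity $\langle(H-\lambda)\theta\chi,u\rangle=\langle\theta\chi,(H-\lambda)u\rangle$ reads
\begin{equation}\label{dual}
\frac12\int\theta\,(f,u)\,dx=\int m\theta\Big[\kappa(\chi',u)-(\chi,(H-\lambda)u)\Big]dx
+\frac\kappa2\int m\theta\Big(\frac{m'}{m}-\kappa m\Big)(\chi,u)\,dx .
\end{equation}
We have $\epsilon^2\|u\|^2+\|(H-\lambda)u\|^2=\|(H-z)u\|^2$. By the Cauchy-Schwarz inequality and (\ref{tail}), the first term on the right of (\ref{dual}) is therefore at most
\begin{equation}
\frac{\|(H-z)u\|}{k}\Big[\int m\theta^2\big(|\chi'|^2+k^2|\chi|^2\big)dx\Big]^{1/2}
\le\frac{\|(H-z)u\|}{k}\Big[\frac1{2\kappa}+O(1)\Big]^{1/2}\int g|f|\,dx .
\end{equation}
The $O(1)$ accounts for $x_-\le x\le R$.

In the second term, $\int_{x_-}^\infty m\theta^2(m'/m-\kappa m)^2dx=O(1)$, because $m$ is bounded and $m'/m=-\beta/x$. Also $\kappa\|u\|\le\|(H-z)u\|/k$. That term is thus $O(1)\,\|(H-z)u\|\int g|f|\,dx$.

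These errors are uniform in $f$, $u$ and $\lambda\in I$. Since $f$ is arbitrary and $\theta\to1$ uniformly on $J$, duality between $L^1$ and $L^\infty$ yields
\begin{equation}\label{trace}
|u(x)|^2\le\big(1+O(\sqrt\epsilon)\big)\,\frac{2g(x)^2}{k\epsilon}\,\|(H-z)u\|^2\qquad\text{for a.e. }x\in J .
\end{equation}
No regularity of $u$, and no information about its behavior at $a=0$, has been used.

\subsection{Integration over the clock}

The last step follows Kato \cite{Kato66}. Let $b\ge0$ be bounded and supported in $J$. Let $A$ be multiplication by $\sqrt{b/m}$, so that $\|Au\|^2=\int b|u|^2dx$. By (\ref{trace}), the quantity $\epsilon\|A(H-z)^{-1}\|^2$ is bounded uniformly for $\lambda\in I$, and
\begin{equation}\label{c}
c(\lambda):=\limsup_{\epsilon\to0}\epsilon\,\|A(H-z)^{-1}\|^2\le\frac2k\int b\,g^2\,dx .
\end{equation}
Stone's formula and Fatou's lemma give
\begin{equation}\label{stone}
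\|AP(B)\|^2\le\frac1\pi\int_Bc(\lambda)\,d\lambda ,
\end{equation}
first for open intervals and then for all Borel sets $B$ with compact closure in $\Lambda$. If $B$ has measure zero, then $AP(B)=0$ for every $b$, so $P(B)=0$. The spectrum in $\Lambda$ is therefore absolutely continuous.

Suppose that $\Psi=P(I)\Psi$. Then
\[
\|AP(B)\Psi\|^2\le\frac{\sigma_\Psi(B)}{\pi}\int_Bc\,d\lambda .
\]
Hence the vector measure $AP(\cdot)\Psi$ has finite variation and has a density $F(\lambda)$. Lebesgue's differentiation theorem gives $\|F\|^2\le\pi^{-1}c\;d\sigma_\Psi/d\lambda$ almost everywhere. The function $A\Psi(\tau)$ is the Fourier transform of $F$, so Plancherel's theorem implies
\begin{equation}\label{kato}
\int b\,D_\Psi\,dx=\int_{-\infty}^\infty\|A\Psi(\tau)\|^2d\tau=2\pi\int\|F\|^2d\lambda\le2\int c\;d\sigma_\Psi .
\end{equation}
By Fatou's lemma, the resulting inequality extends to every $\Psi=P(\Lambda)\Psi$. We now insert (\ref{c}) with either (\ref{g1}) or (\ref{g2}), use that $b$ is arbitrary, and compare (\ref{lifetime}) with (\ref{tcl}). This proves the following.

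\begin{theorem}
Let $w\le w_c\le(1+w)/2$. For any matter obeying (\ref{matter}) and (\ref{WEC}), any ordering and any self-adjoint extension, the spectrum in $\Lambda$ is purely absolutely continuous. Let $\Psi=P(\Lambda)\Psi$ be normalized.

(a) If $\sigma_\Psi$ is supported in a compact interval $I\subset\Lambda$, then $D_\Psi(x)\le C\min(1,x)^{2\delta}$ almost everywhere, and ${\cal T}(a_0)<\infty$ for all $a_0>0$.

(b) If $U_\lambda(x_0)\le\eta E(\lambda)$ for $\sigma_\Psi$-almost every $\lambda$, where $0\le\eta<1$, then
\begin{equation}\label{main}
{\cal T}(a_0)\le\frac{4}{1-\eta}\,\big\langle t_{\rm cl}(a_0)\big\rangle,\qquad
\big\langle t_{\rm cl}(a_0)\big\rangle=\frac{\sqrt{24}\;a_0^{3(1+w)/2}}{3|1+w|}\int\frac{d\sigma_\Psi(\lambda)}{\sqrt{E(\lambda)}} .
\end{equation}
In particular, ${\cal T}(a_0)\le4\langle t_{\rm cl}(a_0)\rangle$ for every $a_0$ if all $c_j$ vanish, $\nu^2\le1/4$ and the clock energy is nonnegative.
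\end{theorem}

For any state as in (a), $\eta$ can be made arbitrarily small by increasing $a_0$, since $U_\lambda$ vanishes at infinity.

The constant $4$ cannot be lowered. Take the phantom clock with $V=W=0$ and the Neumann condition. The eigenfunctions normalized in energy are $\sqrt{2/(\pi k)}\cos kx$, so
\begin{equation}
D_\Psi(x)=4\int\frac{\cos^2kx}{k}\,d\sigma_\Psi .
\end{equation}
Since $a^{3w}$ is integrable on $(x_0,\infty)$, the ratio ${\cal T}/\langle t_{\rm cl}\rangle$ tends to $4$ as the support of $\sigma_\Psi$ shrinks toward zero energy. One factor of two counts the contracting and expanding branches. The other comes from their interference.

\section{The Big Rip in a general state}

A mean lifetime can be infinite merely because the state contains arbitrarily small phantom energies. To treat all states we turn to individual histories. For normalized $\Psi$ and $0<q<1$, let $X_q(\tau)$ be the smallest solution of
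\begin{equation}\label{quantile}
\int_0^{X_q}|\Psi(x,\tau)|^2\,m\,dx=q ,
\end{equation}
and let $a_q(\tau)$ be the corresponding scale factor. If $q$ is uniformly distributed, these histories reproduce the Born rule.

In a fluid model with no flux through $a=0$, they are the Bohmian trajectories wherever the latter are defined. Indeed, differentiating (\ref{quantile}) gives the guidance equation \cite{Brandt}. With quantum matter they are the flow lines of the marginal distribution of $a$. We say that a history \emph{ends in a Big Rip} if
\begin{equation}
a_q(\tau)\to\infty\quad\text{as }\tau\to\infty,\qquad\text{and}\qquad\int_0^\infty a_q^{3w_c}\,d\tau<\infty .
\end{equation}

Let the clock be fast. We must first exclude the accumulation of probability at $a=0$. We claim that
\begin{equation}\label{noleak}
\|\one_{x<r}P(I)\|\to0\qquad(r\to0)
\end{equation}
for every compact interval $I\subset\Lambda$, provided that
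\begin{equation}\label{Z}
\nu_+<1-\beta/2,\qquad\text{or the model is a fluid model.}
\end{equation}
The first alternative includes the Laplace-Beltrami ordering and the ordering $a^{3w_c-1}\partial_a^2$. The second places no restriction on the ordering.

Under the first alternative we can choose $\delta>(\beta-1)/2$ in (\ref{delta}), because $\beta\le1$ and $\mu>0$. Then (\ref{c}) and (\ref{stone}) give $\|\one_{x<r}P(I)\|^2\le C\int_0^rx^{2\delta-\beta}dx$, which tends to zero.

For fluid models we use standard facts about Sturm-Liouville operators \cite{Weidmann}. The essential spectrum is the union of the contributions of the two endpoints. A limit-circle endpoint contributes nothing. An endpoint at which the eigenvalue equation is nonoscillatory for every $\lambda<\lambda_0$ contributes nothing below $\lambda_0$.

Absorb any stiff fluid into $\nu^2$. Near zero, the eigenvalue equation is then $u''=[(\nu^2-\frac14)x^{-2}+O(x^{-s})]u$ with $s<2$, for every real $\lambda$ and every $\beta<2$. If $\nu^2>0$, it is nonoscillatory by Kneser's criterion. If $\nu^2\le0$, the substitution $u=x^{1/2}v(\ln x)$ shows that all solutions are $O(x^{1/2}|\ln x|)$, so the endpoint is limit circle. In both cases,
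\begin{equation}\label{zero}
x=0\ \text{ contributes no essential spectrum.}
\end{equation}
The self-adjoint operators on $(0,1)$ therefore have compact resolvent. The maximal domain on $(0,1)$ exceeds theirs by finitely many dimensions, so it too is compactly embedded. It follows that $\one_{x<1}P(I)$ is compact. Since $\one_{x<r}\to0$ strongly, (\ref{noleak}) follows.

Now put $p_+=\|P(\Lambda)\Psi\|^2$ and fix $q>1-p_+$. Choose $I$ so that $\Phi=P(I)\Psi$ has $\|\Phi\|^2=p_I>1-q$. Splitting the inner product at $X_q(\tau)$ gives
\begin{equation}
p_I=\langle\Phi(\tau),\Psi(\tau)\rangle\le\|\one_{x\le X_q}\Phi(\tau)\|+\sqrt{p_I(1-q)} .
\end{equation}
Let $2\gamma=p_I-\sqrt{p_I(1-q)}>0$, and use (\ref{noleak}) to choose $r$ with $\|\one_{x<r}P(I)\|\le\gamma$. Then
\begin{equation}\label{key}
\|\one_{r\le x\le X_q(\tau)}\Phi(\tau)\|\ge\gamma\qquad\text{for all }\tau .
\end{equation}

For each $L>r$, the function $\|\one_{r\le x\le L}\Phi(\tau)\|^2$ is integrable in $\tau$ by Theorem 1(a). It is also Lipschitz, because $\Phi$ lies in the domain of $H$. It therefore tends to zero, and (\ref{key}) forces $X_q(\tau)>L$ for large $|\tau|$. Thus $a_q\to\infty$.

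A fast clock has $w_c<0$, so $N=a^{3w_c}$ is decreasing. Hence (\ref{key}) implies $\gamma^2a_q^{3w_c}\le\langle\Phi(\tau),N\one_{x\ge r}\Phi(\tau)\rangle$, and Theorem 1(a) gives
\begin{equation}\label{finite}
\int_{-\infty}^\infty a_q^{3w_c}\,d\tau\le\frac1{\gamma^2}\int_r^\infty a^{3w}D_\Phi\,dx<\infty .
\end{equation}
Every history with $q>1-p_+$ thus ends in a Big Rip. Markov's inequality gives $\langle a\rangle\ge(1-q)a_q$. So, if $p_+>0$, the mean scale factor also diverges and $\int\langle a\rangle^{3w_c}d\tau$ is finite. This is the criterion used in \cite{BL}.

For a fluid model with the phantom clock there is a converse. The potential vanishes at infinity, so (\ref{zero}) confines the essential spectrum to $[0,\infty)$. Hence $\Psi_-=P((-\infty,0])\Psi$ is a convergent sum of eigenvectors, and its orbit is precompact. It follows that $\epsilon_L=\sup_\tau\|\one_{x>L}\Psi_-(\tau)\|\to0$ as $L\to\infty$. Moreover,
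\begin{equation}
\|\Psi_-\|\,\|\one_{x\le L}\Psi(\tau)\|\ge|\langle\one_{x\le L}\Psi_-(\tau),\Psi(\tau)\rangle|\ge\|\Psi_-\|^2-\epsilon_L .
\end{equation}
Every history with $q<\|\Psi_-\|^2=1-p_+$ is therefore bounded. We have obtained the following.

\begin{theorem}
Let $w\le w_c\le(1+w)/2$, and assume (\ref{matter}), (\ref{WEC}) and (\ref{Z}). Take any self-adjoint extension and any normalized state.

(a) With the phantom clock, the histories end in a Big Rip with probability at least $p_+$, the probability that the phantom energy is positive. In a fluid model the probability is exactly $p_+$.

(b) With any other fast clock, $p_+=1$ and every history ends in a Big Rip.

(c) Whenever $p_+>0$, the mean scale factor diverges within a finite cosmic time $\int\langle a\rangle^{3w_c}d\tau$.
\end{theorem}

\section{Slow clocks and the quantum turnaround}

Finally, consider a fluid model with $(1+w)/2<w_c<1$. The estimate (\ref{large}) does not require a fast clock. With $f=0$ it shows that all solutions of the eigenvalue equation are bounded at infinity. Since now $\int^\infty m\,dx<\infty$, they are all square integrable there. Infinity is thus a limit-circle endpoint, and unitarity requires a boundary condition at the Big Rip itself. This is the mechanism found for a cosmological constant in \cite{Gielen}.

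Together with (\ref{zero}), this shows that every self-adjoint extension has purely discrete spectrum. Every orbit $\{\Psi(\tau)\}$ is then precompact, so the probability outside $[1/L,L]$ tends to zero uniformly in $\tau$ as $L\to\infty$. Each $a_q(\tau)$ therefore stays in a compact subset of $(0,\infty)$, and $\int_0^\infty a_q^{3w_c}d\tau=\infty$.

To identify the $a_q$ with Bohmian trajectories we require reflecting, that is, separated, boundary conditions. A coupled condition can let probability leave at $a=\infty$ and return at $a=0$, which should not be counted as avoidance.

\begin{theorem}
In a fluid model with $(1+w)/2<w_c<1$, every self-adjoint extension has purely discrete spectrum. With reflecting boundary conditions, every history in every state is bounded and lasts for an infinite cosmic time.
\end{theorem}

The threshold in Theorem 2 is therefore exact. For example, in a fluid model with unimodular time the Big Rip is certain if $-3\le w<-1$, and a reflecting boundary condition removes it if $w<-3$. Cosmic and conformal time are slow for every $w<-1$.

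\section{Conclusions}

The Big Rip found in \cite{BL} is not a property of special wave packets or of an otherwise empty universe. With the phantom clock it occurs with probability one in every state of positive phantom energy, for every self-adjoint extension. With any other fast fluid clock it occurs in all states. This holds for fluid models with any ordering, and for general quantum matter with the orderings allowed by (\ref{Z}). Quantum matter obeying the weak energy condition cannot even postpone the singularity by much, since the bound (\ref{main}) does not involve $\rho_+$. For fluid models, Theorems 2 and 3 establish the dichotomy of Gotay and Demaret at the Big Rip, with the dividing value $w_c=(1+w)/2$.

The scope of these results is limited in several ways. We have imposed only the homogeneous Hamiltonian constraint, and have described the phantom energy by a fluid. Phantom scalar fields, holonomy corrections and renormalized stress tensors that violate (\ref{matter}) and (\ref{WEC}) are not covered, so there is no conflict with \cite{Nojiri,Sami,Dabrowski,Kiefer}. For quantum matter with $\nu_+\ge1-\beta/2$, Theorem 1 still bounds the time spent above any given size, but we have not excluded an escape toward $a=0$. Theorem 3 has been proved only for fluid models. Extending the lifetime bound to a dynamical phantom field is the natural next problem.

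\end{document}
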